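\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NT}{\operatorname{NT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\title[]{Sharp conditions for representing systems \\ of Cauchy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition for the Cauchy kernels at the points $r_ke^{2\pi ij/n_k}$, $r_k\uparrow1$, taken in their natural order, to form a representing system in $H^p$, $1\le p<\infty$. We also determine when they are representing in every order, and we answer a question of Baranov and Batenev about $H^1$ and the disk algebra.
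\end{abstract}

\maketitle

\section{Introduction and main results}

A sequence $\{x_n\}$ in a Banach space $X$ is called a {\it representing system} if each element of $X$ is the sum of a norm convergent series $\sum_n c_nx_n$. The coefficients need not be unique, and the order of the vectors is part of the data. For a sequence $\Lambda=\{\lambda_n\}$ in the unit disk $\D$, let $\K(\Lambda)=\{k_{\lambda_n}\}$, where $k_\lambda(z)=(1-\bar\lambda z)^{-1}$ is the Cauchy kernel.

Fricain, Khoi and Lef\`evre \cite{fkl} asked whether $\K(\Lambda)$ can be representing for $H^2$. Speransky and Terekhin \cite{st1,st2} showed that it can, using sequences of the form
\begin{equation}\label{loop}
\Lambda=\{\lambda_{k,j}=r_ke^{2\pi ij/n_k}:\ k\ge1,\ 0\le j<n_k\},\qquad 0<r_k<1,\quad r_k\to1 .
\end{equation}
Unless stated otherwise, such a sequence is ordered lexicographically. We write $y_k=1-r_k$. Baranov and Batenev \cite[Theorem 1.1]{bb} proved that the condition $\inf_k n_ky_k>0$ makes $\K(\Lambda)$ representing for $H^p$, $1<p<\infty$. In $H^1$ and in the disk algebra $A(\D)$ they needed logarithmically denser sets, and they asked the following \cite[Question 3]{bb}.
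\medskip

\noindent{\bf Question.} {\it Is $\inf_k n_ky_k>0$ sufficient in $H^1$ or in $A(\D)$, and what is the optimal density if it is not?}
\medskip

Two recent papers go further for $1<p<\infty$. Batenev \cite{bat} described the sets whose normalized kernels form a frame, in the sense of Terekhin \cite{ter}, with coefficients in $(\bigoplus\ell^p_{n_k})_{\ell^1}$. Haak \cite{haak} proved that every function has an unconditionally convergent expansion if $\Lambda$ is nontangentially dense at almost every point of the unit circle $\T$, and he deduced that there are representing systems of zero upper density. Both papers characterize expansions with coefficients in a prescribed space, so for the representing property itself they give sufficient conditions. Our aim is to obtain conditions which are also necessary.

\subsection{Hardy spaces}
Divide the sequence \eqref{loop} into the layers
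$$
\Lambda_m=\{\lambda\in\Lambda:\ 2^{-m-1}<1-|\lambda|\le2^{-m}\},\qquad m\ge0,
$$
and for $q\in\N$ put
$$
T_{q,m}=\{2^my_k:\ 2^{-m-1}<y_k\le 2^{-m},\ q\mid n_k\},\qquad
\eps_m=2^{-m}\sum_{q:\,T_{q,m}\ne\emptyset}\varphi(q),
$$
where $\varphi$ is Euler's function. Thus $\Lambda_m$ consists of the points $(1-2^{-m}t)\zeta$, where $\zeta$ is a primitive $q$-th root of unity and $t\in T_{q,m}$, and $2^m\eps_m$ is the number of rays from the origin which meet $\Lambda_m$.

For nonempty $T\subset[\frac12,1]$ and $\delta>0$, let $w(T,\delta)$ be the least degree of a monic polynomial $P$ with $|P|\le\min(\delta,\frac12)$ on $T$. Put $w(\emptyset,\cdot)=0$. Using powers of $t-1$ and powers of $P$, we see that for $T\neq\emptyset$ and $j\in\N$
\begin{equation}\label{w}
1\le w(T,\delta)\le1+\log_2^+(1/\delta),\qquad w(T,\delta^j)\le j\,w(T,\delta).
\end{equation}

\begin{theorem}\label{main}
Let $\Lambda$ be given by \eqref{loop} with nondecreasing $r_k$ and arbitrary $n_k\in\N$, and let $1\le p<\infty$. The following are equivalent:

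{\rm(i)} $\K(\Lambda)$ is a representing system for $H^p$;

{\rm(ii)} $\sum_m\max_{\Lambda_m}|g|=\infty$ for every nonzero $g\in H^\infty$ \textup(empty layers are omitted\textup);

{\rm(iii)} the following series diverges:
\begin{equation}\label{series}
\sum_{m\ge0}2^{-m}\sum_{q\ge1}\varphi(q)\,w(T_{q,m},\eps_m).
\end{equation}
\end{theorem}

In particular, the answer does not depend on $p$. Condition (ii) is a quantitative uniqueness property, of a kind studied for separated sequences in \cite{et,pt}. By \eqref{w}, the condition $\sum\eps_m=\infty$ is sufficient and the condition $\sum\eps_m\log(2+1/\eps_m)=\infty$ is necessary. Note that
\begin{equation}\label{catlin}
\sum_m\eps_m\asymp\sum_q\varphi(q)\max\{y_k:\ q\mid n_k\},
\end{equation}
where $\max\emptyset=0$. This is Catlin's series from metric Diophantine approximation (see \cite{km}). For regular sequences the criterion takes a simple form.

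\begin{corollary}\label{cor}
Let $r_k$ be nondecreasing. Assume that the number of indices $k$ in a layer is bounded, or that $n_k=k$. Then $\K(\Lambda)$ is representing for $H^p$, $1\le p<\infty$, if and only if $\sum_kn_k(1-r_k)=\infty$, that is, if and only if it is complete.
\end{corollary}

Indeed, in both cases $\sum\eps_m\asymp\sum n_ky_k$. For $n_k=k$ this follows from \eqref{catlin}, the monotonicity of $y_k$ and the estimate $\sum_{q\le N}\varphi(q)\asymp N^2$. If $\sum n_ky_k<\infty$, then a Blaschke product vanishes on $\Lambda$.

In general, completeness is not enough. For large $m$, let $\Lambda_m$ consist of $\nu_m$ circles with $2^my_k=1-i/(2\nu_m)$, $0\le i<\nu_m$, each carrying $N_m\le 2^{m-1}$ points. Then $\eps_m=2^{-m}N_m$, and (iii) becomes
$$
\sum_m\eps_m\min\{\nu_m,\log(1/\eps_m)\}=\infty .
$$
To see this, let $P$ be monic of degree $d$, $1\le d<\nu_m$. Its $d$-th difference along a progression of step at least $1/(8d)$ in $T_{1,m}$ shows that $\max_{T_{1,m}}|P|\ge(16e)^{-d}$. Hence $w(T_{1,m},\eps_m)\asymp\min\{\nu_m,\log(1/\eps_m)\}$. For $\eps_m\asymp m^{-2}$ and $\nu_m=m$ the system is complete but not representing. For $\eps_m\asymp(m\log^2m)^{-1}$ and $\nu_m\asymp\log m$ it is representing, although almost no point of $\T$ is a nontangential limit point of $\Lambda$.

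\subsection{Arbitrary order}
Let $\NT(\Lambda)$ be the set of points of $\T$ which are nontangential limits of subsequences of $\Lambda$. Below, ``separated'' refers to the hyperbolic metric, and the radii in \eqref{loop} need not be monotone.

\begin{theorem}\label{every}
Let $\Lambda$ be a sequence in $\D$ and let $1\le p<\infty$.

{\rm(a)} If $\NT(\Lambda)$ has positive measure, then every rearrangement of $\K(\Lambda)$ is representing for $H^p$.

{\rm(b)} The converse is true if $\Lambda$ is separated or has the form \eqref{loop}.

{\rm(c)} For $\Lambda$ of the form \eqref{loop}, the set $\NT(\Lambda)$ has positive measure if and only if $\sum_m\eps_m=\infty$.
\end{theorem}

If $\inf n_ky_k>0$, then $\sum\eps_m=\infty$. So Theorem \ref{every} contains \cite[Theorem 1.1]{bb} and answers the Question positively for $H^1$. Compared with Haak's theorem, part (a) needs only positive measure and includes $p=1$, but the coefficients may depend on the order. It also shows that $\Lambda$ may lie in a small sector and have no limit points in $\D$; this was asked in \cite[Section 3.1]{bat}.

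\subsection{The disk algebra}
Here the answer to the Question is negative.

\begin{theorem}\label{disk}
Let $\Lambda$ be given by \eqref{loop}. If $\K(\Lambda)$ is representing for $A(\D)$, then
\begin{equation}\label{beta}
\sum_k\min\Big\{n_k(1-r_k),\ \frac1{\log\frac e{1-r_k}}\Big\}=\infty .
\end{equation}
Conversely, \eqref{beta} is sufficient if $\inf_kn_k(1-r_k)>0$. It is also sufficient if $r_k$ is nondecreasing and the number of indices $k$ in a layer is bounded.
\end{theorem}

For example, $r_k=1-2^{-k}$, $n_k=2^k$ give a representing system for $A(\D)$, while $r_k=1-2^{-k^2}$ does not give one for any choice of $n_k$.

We use standard facts about Hardy spaces (see \cite{dur,gar}) and the Duffin--Schaeffer conjecture, proved by Koukoulopoulos and Maynard \cite[Theorem 1]{km}. Transferred to the circle, it reads as follows.
\medskip

\noindent{\bf Theorem KM.} {\it Let $\psi:\N\to[0,1]$ and $\sum_q\varphi(q)\psi(q)=\infty$. Then for almost every $\xi\in\T$ there are infinitely many $q$ such that $0<|\xi-\zeta|\le\psi(q)$ for some primitive $q$-th root of unity $\zeta$.}

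\section{A duality criterion}

Call a sequence $\{x_n^*\}\subset X^*$ an {\it obstruction} for $\{x_n\}\subset X$ if
$$
x_n^*(x_n)=0\ \text{ for all } n,\qquad \sum_n\|x^*_{n+1}-x^*_n\|<\infty,\qquad \lim_n x_n^*\ne0 .
$$
The first step of the next proof is the usual successive approximation, as in \cite{fo,bb}. Duality was applied to representing systems in \cite{ter}, with a prescribed coefficient space.

\begin{lemma}\label{dual}
A sequence which has no obstruction is a representing system.
\end{lemma}

\begin{proof}
Let $K_N$ be the set of finite sums $\sum_{n\ge N}c_nx_n$ all of whose partial sums have norm at most $1$. This set is convex and balanced. Suppose that for every $N$ its closure contains the ball $\{\|x\|\le1/2\}$. Given $f$, choose $u\in2\|f\|K_1$ with $\|f-u\|\le\|f\|/2$. Repeat this for $f-u$, with $N$ larger than all indices used so far, and so on. The resulting series converges to $f$.

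Otherwise, for some $N$ there is $x^*\in X^*$ with $\|x^*\|=1$ and $|x^*|\le1/2$ on $K_N$. Fix $L>N$. The vectors $(S_N,\dots,S_L)$, where $S_l=\sum_{n=N}^lc_nx_n$, form a subspace of $X^{L-N+1}$ with the maximum norm. On this subspace the functional $x^*(S_L)$ has norm at most $1/2$. By the Hahn--Banach theorem, $x^*(S_L)=\sum_{l=N}^Lu_l^*(S_l)$ for some $u_l^*\in X^*$ with $\sum\|u_l^*\|\le1/2$. Hence the functionals $x^*_{n,L}=x^*-\sum_{l=n}^Lu_l^*$, $N\le n\le L$, satisfy
$$
x^*_{n,L}(x_n)=0,\qquad \|x^*_{n,L}-x^*\|\le1/2,\qquad \sum_{n=N}^{L-1}\|x^*_{n+1,L}-x^*_{n,L}\|\le1/2 .
$$
These properties pass to a coordinatewise weak$^*$ cluster point $\{x_n^*\}_{n\ge N}$ as $L\to\infty$. Putting $x_n^*=0$ for $n<N$, we get an obstruction.
\end{proof}

Let $1\le p<\infty$ and let $s\in(1,2]$ be conjugate to $\max(p,2)$. By the M.~Riesz theorem, for $x^*\in(H^p)^*$ the function $h(\lambda)=\overline{x^*(k_\lambda)}$ satisfies $\|h\|_s\lesssim\|x^*\|$, and $h\ne0$ if $x^*\ne0$. Therefore, if $\K(\Lambda)$ is not representing for $H^p$, there are $h_n\in H^s$ such that
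\begin{equation}\label{obs}
h_n(\lambda_n)=0,\qquad\sum_n\|h_{n+1}-h_n\|_s<\infty,\qquad h=\lim_n h_n\ne0 .
\end{equation}
We call \eqref{obs} an {\it $H^s$-obstruction}, also when $s=\infty$.

If $\{x_n\}$ is a representing system of nonzero vectors, then there is $C$ such that each $f$ has an expansion whose partial sums satisfy
\begin{equation}\label{omt}
\sup_n\|S_n\|\le C\|f\|.
\end{equation}
This is the open mapping theorem, applied to the Banach space of convergent series $\sum c_nx_n$ with the norm $\sup_n\|S_n\|$.

\begin{lemma}\label{conv}
If $\Lambda$ has an $H^\infty$-obstruction, then $\K(\Lambda)$ is not representing for any $H^p$, $1\le p<\infty$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $B$ be the Blaschke product with zeros $\lambda_1,\dots,\lambda_N$, and put $g_n=Bh_{\max(n,N)}$. Expand $f=Bh$ as in \eqref{omt}. Since $g_n(\lambda_n)=0$, we have $\langle S_n-S_{n-1},g_n\rangle=0$ for the usual pairing on $\T$. Hence $\langle S_L,g_L\rangle=\sum_{n<L}\langle S_n,g_{n+1}-g_n\rangle$. Letting $L\to\infty$, we obtain
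$$
\|h\|_2^2\le C\|h\|_p\sum_{n\ge N}\|h_{n+1}-h_n\|_\infty ,
$$
which is false for large $N$.
\end{proof}

Denote by $\Po$ the Poisson integral and by $M$ the Hardy--Littlewood maximal operator. Splitting the integral at distance $2|\xi-z|$ from $\xi$ gives the familiar estimate
\begin{equation}\label{poi}
\Po[D](z)\lesssim\frac{|\xi-z|}{1-|z|}\,MD(\xi),\qquad D\ge0,\quad z\in\D,\quad \xi\in\T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{every}, parts {\rm(a)} and {\rm(c)}]
Suppose that \eqref{obs} holds for some enumeration of $\Lambda$, and put $d_n=|h_{n+1}-h_n|$ on $\T$. Since $s>1$, we have $\sum\|Md_n\|_s<\infty$, so $\sum Md_n(\xi)<\infty$ almost everywhere. If $\lambda_n$ tends nontangentially to such a point $\xi$ along a subsequence, then along this subsequence, by \eqref{poi},
$$
|h(\lambda_n)|=|(h-h_n)(\lambda_n)|\lesssim\sum_{l\ge n}Md_l(\xi)\to0 .
$$
So $h=0$ almost everywhere on $\NT(\Lambda)$. As $h\ne0$, this set has measure zero, which proves (a).

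If $\sum\eps_m=\infty$, apply Theorem KM with $\psi(q)=\max\{y_k:q\mid n_k\}$, using \eqref{catlin}. The points $(1-\psi(q))\zeta$ belong to $\Lambda$ and $\psi(q)\to0$, so $\NT(\Lambda)$ has full measure. On the other hand, the set of $\xi$ whose Stolz angle of a given aperture meets $\Lambda_m$ has measure $O(\eps_m)$. So if $\sum\eps_m<\infty$, the Borel--Cantelli lemma shows that $\NT(\Lambda)$ is null.
\end{proof}

\section{Proof of Theorem \ref{main}: sufficiency}

The idea is that a bounded function which is very small at many points of a radius must be noticeably smaller than its norm at a point much farther from the boundary. Theorem KM will show that almost every boundary point is a nontangential limit of these new points.

\begin{lemma}\label{pot}
Let $0<\alpha<1$, $L\ge1$, $0<\psi<1$, and let $F\in H^\infty$, $\|F\|_\infty\le1$. Let $m$ run over a finite set of integers with $2^{-m}\le\psi$, and let $T_m\subset[\frac12,1]$. If $|F(1-2^{-m}t)|\le2^{-\alpha L}$ for all these $m$ and all $t\in T_m$, then
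$$
\sum_m2^{-m}w(T_m,2^{-2L})\le C_\alpha\,\psi\log\frac1{|F(1-\psi)|},
$$
where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Put $x_0=1-\psi$ and $U=\log(1/|F(x_0)|)$; we may assume that $U<\infty$. For $x\in(0,1)$ and $a\in\D$, the pseudohyperbolic distance $\rho$ satisfies
$$
1-\rho(x,a)^2=\frac{(1-x^2)(1-|a|^2)}{|1-xa|^2}\le 2\log\frac1{\rho(x,a)}.
$$
Hence $\sum_a(1-\rho(x_0,a)^2)\le2U$, where $a$ runs over the zeros of $F$. Let $d_m$ be the number of zeros in the disk $\Delta_m=\{1-2^{-m}\tau:|\tau-\frac34|\le\frac12\}$. For $a\in\Delta_m$ we have $1-|a|\ge2^{-m}/4$ and $|1-x_0a|\le3\psi$, so $1-\rho(x_0,a)^2\gtrsim2^{-m}/\psi$. A point lies in at most three of the disks. Thus
\begin{equation}\label{zeros}
\sum_m2^{-m}d_m\lesssim\psi U .
\end{equation}

Write $F=B_mG_m$, where $B_m$ is the Blaschke product over the zeros in $\Delta_m$. Let $x=1-2^{-m}t$ with $t\in[\frac12,1]$. For $a\in\D\setminus\Delta_m$ we have $|x-a|\ge2^{-m}/4$, whence $|1-xa|\le1-x^2+|x-a|\le9|x-a|$. Also, $|1-x_0a|\le|1-xa|+\psi\le2\psi|1-xa|/(1-x)$. Therefore
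$$
\log\frac1{\rho(x,a)}\lesssim1-\rho(x,a)^2\lesssim2^m\psi\,(1-\rho(x_0,a)^2).
$$
Together with Harnack's inequality for the zero-free factor of $F$, this gives
$$
\log(1/|G_m(x)|)\le C_0\,2^m\psi U
$$
with an absolute constant $C_0$.

Suppose first that $C_02^m\psi U\le\frac12\alpha L\log2$. Then $|B_m(1-2^{-m}t)|\le2^{-\alpha L/2}$ on $T_m$. For a zero $a=1-2^{-m}\tau\in\Delta_m$ we have $\rho(x,a)\ge|t-\tau|/4$. So the monic polynomial $(t-1)^{2d_m}\prod_\tau(t-\tau)$ is bounded by $2^{-\alpha L/2}$ on $T_m$. Raising it to the power $\lceil4/\alpha\rceil$, we get $w(T_m,2^{-2L})\le3\lceil4/\alpha\rceil d_m$. The contribution of such $m$ is estimated by \eqref{zeros}.

For the remaining $m$ we have $2^{-m}\lesssim\psi U/(\alpha L)$, while $w(T_m,2^{-2L})\le3L$ by \eqref{w}. Summing a geometric series completes the proof.
\end{proof}

\begin{proposition}\label{key}
Let $\Lambda$ be given by \eqref{loop} and let $1<s<\infty$. Suppose that $f_m\in H^s$ and $D_m\in L^s(\T)$, $D_m\ge0$, satisfy
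$$
\sum_m\|D_m\|_s<\infty,\qquad |f_{m+1}-f_m|\le D_m\ \text{ on }\T,\qquad |f_m|\le\Po[D_m]\ \text{ on }\Lambda_m,
$$
and that $f=\lim f_m\ne0$. Then the series \eqref{series} converges.
\end{proposition}

\begin{proof}
Multiplying everything by a constant, we may assume that $|f|>1$ on a subset of $\T$ of positive measure. Put
$$
\eta_m=2^{-m}+\sum_l2^{-|l-m|}\|D_l\|_s,\qquad L_m=\log_2(1/\eta_m).
$$
Then $\sum\eta_m<\infty$, $|L_{m+1}-L_m|\le1$ and $L_m\le m$. Fix $m_*$ such that $L_m\ge16$ for $m\ge m_*$, and define
$$
\psi(q)=\sum_{m\ge m_*}2^{-m}w(T_{q,m},\eta_m).
$$
It suffices to show that $\sum_q\varphi(q)\psi(q)<\infty$. Indeed, let $m\ge m_*$. If $\eps_m\ge\eta_m^2$, then $w(T_{q,m},\eps_m)\le2w(T_{q,m},\eta_m)$ by \eqref{w}. If $0<\eps_m<\eta_m^2$, then the $m$-th term of \eqref{series} is at most $\eps_m(1+\log_2(1/\eps_m))\lesssim\eta_m$. So assume that $\sum_q\varphi(q)\psi(q)=\infty$.

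\smallskip
{\it Step 1: only a few layers matter for each $q$.}
For $\psi(q)>0$, let $\mu=\mu(q)$ be the least $m\ge m_*$ with $T_{q,m}\ne\emptyset$. Each layer is finite, so $\mu\to\infty$ as $q\to\infty$. Put $L=L_\mu$ and $J=\lceil2\log_2L\rceil\le L$. By \eqref{w}, $w(T_{q,\mu+j},\eta_{\mu+j})\le L+j+1$. Hence
\begin{equation}\label{psi}
2^{-\mu}\le\psi(q)\le3L\,2^{-\mu}.
\end{equation}
In particular, $\psi(q)<1$ and $\psi(q)\to0$. The layers $m>\mu+J$ contribute at most $2^{-\mu-J}(L+J+3)\le2^{-\mu}/2$ to $\psi(q)$. For $\mu\le m\le\mu+J$ we have $\eta_m\ge2^{-2L}$. Thus
\begin{equation}\label{window}
\frac{\psi(q)}2\le\sum_{m=\mu}^{\mu+J}2^{-m}w(T_{q,m},2^{-2L}).
\end{equation}

{\it Step 2: choice of a boundary point.}
Let $\alpha=(1-1/s)/2$ and $\kappa=1/(2C_\alpha)$. The functions $W_N=\max(1,|f|+\sum_{m\ge N}D_m)$ decrease to $\max(1,|f|)$ almost everywhere on $\T$. Fix $N$ such that $|f|>e^{-\kappa}W_N$ on a set of positive measure, and let $O$ be the outer function with modulus $W_N$. Then $|O|\ge1$ in $\D$, and $\|f_m/O\|_\infty\le1$ for $m\ge N$.

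By the maximal theorem, $\sum\|MD_m\|_s<\infty$, and the set where $MD_m>\eta_m^{2\alpha}$ has measure $O(\eta_m)$. Using the Borel--Cantelli lemma and Theorem KM, we can choose $\xi\in\T$ such that
\begin{itemize}
\item $f/O$ has a nontangential limit at $\xi$ of modulus greater than $e^{-\kappa}$;
\item $\sum_mMD_m(\xi)<\infty$, and $MD_m(\xi)\le\eta_m^{2\alpha}$ for all large $m$;
\item for infinitely many $q$ there is a primitive $q$-th root of unity $\zeta_q$ with $0<|\xi-\zeta_q|\le\psi(q)$.
\end{itemize}

{\it Step 3: the contradiction.}
Take a large $q$ as in the last condition. Let $\lambda=(1-2^{-m}t)\zeta_q$, where $\mu\le m\le\mu+J$ and $t\in T_{q,m}$, so that $\lambda\in\Lambda_m$. Since $2^J\le2L^2$, it follows from \eqref{psi} that $|\xi-\lambda|/(1-|\lambda|)\lesssim L^3$. Also, $\eta_l\le2L^22^{-L}$ for $\mu\le l\le m$. By \eqref{poi},
$$
|f_\mu(\lambda)|\le\sum_{l=\mu}^m\Po[D_l](\lambda)\lesssim(J+1)L^3\big(2L^22^{-L}\big)^{2\alpha}.
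$$
As $L\to\infty$ with $q$, we get $|f_\mu(\lambda)|\le2^{-\alpha L}$ for large $q$. Apply Lemma \ref{pot} to $F(z)=(f_\mu/O)(\zeta_qz)$. In view of \eqref{window}, it gives
$$
|(f_\mu/O)(z_q)|\le e^{-\kappa},\qquad z_q=(1-\psi(q))\zeta_q .
$$
However, $z_q\to\xi$ nontangentially, and $|(f_\mu-f)(z_q)|\lesssim\sum_{l\ge\mu}MD_l(\xi)\to0$. Since $|O|\ge1$, the limit of $f/O$ at $\xi$ has modulus at most $e^{-\kappa}$. This contradicts the choice of $\xi$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)} and {\rm(iii)}$\Rightarrow${\rm(ii)}]
Suppose that (i) fails, and take an obstruction \eqref{obs}. Let $n(m)$ be the first index with $1-|\lambda_n|\le2^{-m}$. Since the radii are nondecreasing, $\Lambda_m$ consists of the points $\lambda_n$ with $n(m)\le n<n(m+1)$. Put
$$
f_m=h_{n(m)},\qquad D_m=\sum_{n(m)\le n<n(m+1)}|h_{n+1}-h_n| .
$$
For $\lambda_n\in\Lambda_m$ we have $|f_m(\lambda_n)|=|(f_m-h_n)(\lambda_n)|\le\Po[D_m](\lambda_n)$. So \eqref{series} converges by Proposition \ref{key}. If (ii) fails for some $g$, apply the proposition to $f_m=g$ and the constants $D_m=\max_{\Lambda_m}|g|$.
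\end{proof}

\section{Construction of obstructions}

The remaining parts of Theorems \ref{main} and \ref{every} follow from one construction.

\begin{lemma}\label{constr}
Let $\Q_\nu$ be a sequence of disjoint finite sets, and let $\gamma_\nu\ge0$, $\sum\gamma_\nu<\infty$. For each $Q\in\Q_\nu$ let there be given a finite Blaschke product $B_Q$ \textup(possibly $B_Q=1$\textup), a function $V_Q\ge0$ on $\T$, and functions $A_{Q,\theta}\in H^\infty$, $0\le\theta\le1$, such that
$$
A_{Q,0}=A_{Q,1}=0,\qquad|A_{Q,\theta}-A_{Q,\theta'}|\le\gamma_\nu|\theta-\theta'|V_Q\ \text{ on }\T .
$$
Assume that $\sum_Q\|V_Q\|_1<\infty$ and that the zeros of all $B_Q$ together satisfy the Blaschke condition. Assume also that for each large $n$ there are $\nu_n$, $\theta_n$ and $Q\in\Q_{\nu_n}$ with $B_Q(\lambda_n)=A_{Q,\theta_n}(\lambda_n)$, where $\nu_n\to\infty$ and the pairs $(\nu_n,\theta_n)$ are lexicographically nondecreasing. Then $\{\lambda_n\}$ has an $H^\infty$-obstruction.
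\end{lemma}

\begin{proof}
Put $V=\sum_QV_Q$ and $\Gamma=\max\gamma_\nu$. Let $O$ be the outer function with modulus $e^{-(\Gamma+1)V}$, and let $B$ be the Blaschke product with the zeros of all $B_Q$. Define
$$
H_{\nu,\theta}=O\,\frac{B}{\prod_{Q\in\Q_\nu}B_Q}\,\prod_{Q\in\Q_\nu}(B_Q-A_{Q,\theta}).
$$
Then $H_{\nu,0}=H_{\nu,1}=OB$. On $\T$ we have $|B_Q-A_{Q,\theta}|\le e^{\Gamma V_Q}$, so
$$
|H_{\nu,\theta}-H_{\nu,\theta'}|\le\gamma_\nu|\theta-\theta'|\,Ve^{-V}\le\gamma_\nu|\theta-\theta'| .
$$
Thus the functions $H_{\nu,\theta}$, in lexicographic order, trace a curve of finite length in $H^\infty$ which tends to $OB\neq 0$. Take $h_n=H_{\nu_n,\theta_n}$ for large $n$ and $h_n=0$ for the other $n$.
\end{proof}

For $\zeta\in\T$ and $\ell>0$ put $b_{\zeta,\ell}(z)=\ell^2(1+\ell-\bar\zeta z)^{-2}$. Then
$$
\|b_{\zeta,\ell}\|_\infty\le1,\qquad\|b_{\zeta,\ell}\|_1\le\ell,\qquad b_{\zeta,\ell}((1-\ell t)\zeta)=(1+t)^{-2}.
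$$

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iii)} and {\rm(ii)}$\Rightarrow${\rm(iii)} in Theorem \ref{main}]
Suppose that \eqref{series} converges. Then $\sum\eps_m<\infty$. Let $\Q_m$ be the set of pairs $Q=(\zeta,m)$, where $\zeta$ is a primitive $q$-th root of unity and $T_Q:=T_{q,m}\ne\emptyset$.

Fix $Q$ and put $d=w(T_Q,\eps_m)$. Choose $\tau_1,\dots,\tau_d$ with $\prod|t-\tau_i|\le\eps_m$ on $T_Q$. Projecting the $\tau_i$ onto $[\frac12,1]$, we may assume that they lie in this segment. Let $\Theta_Q$ be the Blaschke product of degree $2d$ with the zeros $(1-2^{-m}\tau_i)\zeta$ and with $d$ more zeros at $(1-2^{-m})\zeta$. For $t,\tau\in[\frac12,1]$,
$$
\rho(1-2^{-m}t,1-2^{-m}\tau)\le\frac{|t-\tau|}{\max(t,\tau)} .
$$
The right-hand side is at most $2|t-\tau|$, and it is at most $1/2$ when $\tau=1$. Hence $|\Theta_Q((1-2^{-m}t)\zeta)|\le\eps_m$ for $t\in T_Q$. Since \eqref{series} converges, the zeros of all $\Theta_Q$ satisfy the Blaschke condition. The Blaschke product $g$ with these zeros satisfies $|g|\le\eps_m$ on $\Lambda_m$, so (ii) fails.

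Now put $B_Q=\Theta_Q^2$ and
$$
a_Q(1-t/2)=(1+t)^2B_Q((1-2^{-m}t)\zeta),\qquad t\in T_Q .
$$
The function $t\mapsto\Theta_Q((1-2^{-m}t)\zeta)$ has derivative at most $2$ in modulus on $[\frac12,1]$, and it is bounded by $\min(\eps_m,1)$ on $T_Q$. Therefore both the maximum of $|a_Q|$ and its Lipschitz constant on its domain, a finite subset of $[\frac12,\frac34]$, are $O(\eps_m)$. Extend $a_Q$ piecewise linearly to $[0,1]$, with $a_Q(0)=a_Q(1)=0$, and put
$$
A_{Q,\theta}=a_Q(\theta)\,b_{\zeta,2^{-m}},\qquad V_Q=|b_{\zeta,2^{-m}}|,\qquad\gamma_m=C\eps_m ,
$$
where $C$ is a large absolute constant. Then $\sum_Q\|V_Q\|_1\le\sum\eps_m<\infty$. At the point $(1-2^{-m}t)\zeta$, $t\in T_Q$, we have $B_Q=A_{Q,1-t/2}$. The pairs $(m,1-t/2)$ are nondecreasing along $\Lambda$, because the radii are. By Lemmas \ref{constr} and \ref{conv}, (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}{\rm(b)}]
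Let $\NT(\Lambda)$ be null. We will discard finitely many points, divide the rest into finite blocks numbered by $\nu\ge1$, and divide each block into pieces $Q$. With each piece we associate a function $b_Q=b_{\zeta_Q,\ell_Q}$, so that $\sum\ell_Q\le4^{-\nu}$ in the $\nu$-th block. With each $\lambda\in Q$ we associate a vector $(u_\lambda,v_\lambda)\in\mathbb C^2$ such that
\begin{itemize}
\item the function $u_\lambda b_Q+v_\lambda b_Q^2$ equals $1$ at $\lambda$;
\item the vectors $(u_\lambda,v_\lambda)$, $\lambda\in Q$, lie on a closed curve through the origin whose length is bounded independently of $Q$.
\end{itemize}
Once this is done, parametrize the curve by $\theta\in[0,1]$ with constant speed, starting at the origin, and put $A_{Q,\theta}=u(\theta)b_Q+v(\theta)b_Q^2$. Enumerate first the discarded points, and then the others by increasing $(\nu,\theta)$. Lemma \ref{constr} applies with $B_Q=1$, $\gamma_\nu=2^{-\nu}$ and $V_Q=C2^\nu|b_Q|$. By Lemma \ref{conv}, this rearrangement is not representing.

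Let $\Lambda$ have the form \eqref{loop}. By (c), $\sum\eps_m<\infty$. For the blocks take unions of consecutive layers, with $\sum\eps_m\le4^{-\nu}$ over the $\nu$-th block. A piece consists of the points of a block on one ray. Let $\zeta_Q$ be the direction of this ray and $\ell_Q=\max_{Q}(1-|\lambda|)$. Take $v_\lambda=0$ and $u_\lambda=1/b_Q(\lambda)\in[1,4]$.

Let $\Lambda$ be separated, and let $I_\lambda$ be the open arc of length $1-|\lambda|$ centered at $\lambda/|\lambda|$. A point which lies in infinitely many of these arcs belongs to $\NT(\Lambda)$, so the measure of $\bigcup_{n\ge N}I_{\lambda_n}$ tends to zero. Hence we can choose the blocks so that the union of the arcs of the $\nu$-th block has length at most $4^{-\nu}$. Each component $I$ of this union defines a piece $Q$, consisting of the points of the block with $I_\lambda\subset I$. Let $\zeta_Q$ be the center of $I$ and $\ell_Q$ its length. Then $Q$ lies in the set $\{z\in\overline\D:|z-\zeta_Q|\le2\ell_Q\}$, on which $1\le|1/b_Q|\le9$ and $|(1/b_Q)'|\le6/\ell_Q$. Put
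$$
a_\lambda=\frac1{b_Q(\lambda/|\lambda|)},\qquad c_\lambda=\frac{(1-a_\lambda b_Q(\lambda))^2}{b_Q(\lambda)},\qquad (u_\lambda,v_\lambda)=(2a_\lambda+c_\lambda,\,-a_\lambda^2).
$$
Then $u_\lambda b_Q+v_\lambda b_Q^2=1-(1-a_\lambda b_Q)^2+c_\lambda b_Q$ equals $1$ at $\lambda$. When the points of $Q$ are listed in the order of their projections on $I$, the numbers $a_\lambda$ are bounded and have variation $O(1)$. Finally, $\sum_Q|c_\lambda|\lesssim\ell_Q^{-2}\sum_Q(1-|\lambda|)^2\lesssim1$, since by separation the disks with centers $\lambda$ and radii $c(1-|\lambda|)$ are disjoint for some $c>0$.
\end{proof}

\section{Representing systems in $A(\D)$}

Here we prove Theorem \ref{disk}. Put $\ell_k=\log(e/y_k)$ and $\beta_k=\min(n_ky_k,1/\ell_k)$.

\subsection{Necessity}
Suppose that $\K(\Lambda)$ is representing for $A(\D)$ and $\sum\beta_k<\infty$. For $a\in\N$, expand $z^a=\sum c_{k,j}k_{\lambda_{k,j}}$ as in \eqref{omt}. Any sum of consecutive terms has norm at most $2C$; in particular, $|c_{k,j}|\le2Cy_k$. Put $\theta_{k,j}=2\pi j/n_k$ and $A_k=\sum_jc_{k,j}e^{-ia\theta_{k,j}}$. Comparing the Taylor coefficients, we get $1=\sum_kr_k^aA_k$. Clearly, $|A_k|\le2Cn_ky_k$.

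For a second estimate, fix $k$ and let $S_\theta$ be the sum of the terms $c_{k,j}k_{\lambda_{k,j}}$ with $\theta-\theta_{k,j}\in[0,1/a)$ modulo $2\pi$. Then $\|S_\theta\|_\infty\le4C$ and
$$
\int_0^{2\pi}S_\theta(e^{i\theta})e^{-ia\theta}\,d\theta=A_k\int_0^{1/a}\frac{e^{-iat}}{1-r_ke^{it}}\,dt .
$$
The last integrand has argument in $[-1,\pi/2]$ and modulus at least $1/(y_k+t)$. As $1+\pi/2<\pi$, the last integral has modulus $\gtrsim\log(1+1/(ay_k))$. Hence, uniformly in $a$,
\begin{equation}\label{one}
1\lesssim\sum_k\min\{n_ky_ke^{-ay_k},\ \Phi(ay_k)\},\qquad\Phi(u)=\frac{e^{-u}}{\log(1+1/u)} .
\end{equation}

Let $E=\{k:\beta_k=1/\ell_k\}$. The indices $k\notin E$ contribute at most $\sum\beta_ke^{-ay_k}$ to \eqref{one}. The indices $k\in E$ with $y_k<a^{-2}$ contribute $\lesssim\sum_{y_k<a^{-2}}\beta_k$. Both bounds tend to zero as $a\to\infty$. Taking $a=2^j$, we find $j_0\ge3$ such that
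$$
\sum_{k\in E,\ y_k\ge4^{-j}}\Phi(2^jy_k)\gtrsim1,\qquad j\ge j_0 .
$$
Divide by $j\log j$ and sum over $j$. If $y_k\ge4^{-j}$, then $j\log j\gtrsim\ell_k\log(e\ell_k)$. Moreover, $\sum_{j\ge0}\Phi(2^jy_k)\lesssim\log(e\ell_k)$, since $\Phi(u)\lesssim1/\log(e/u)$ for $u\le1$ and $\Phi(u)\lesssim ue^{-u}$ for $u\ge1$. We obtain
$$
\infty=\sum_{j\ge j_0}\frac1{j\log j}\lesssim\sum_{k\in E}\frac1{\ell_k}<\infty ,
$$
a contradiction. \qed

\subsection{Sufficiency}
For $x^*\in A(\D)^*$ the function $h(\lambda)=\overline{x^*(k_\lambda)}$ is a Cauchy transform, $h(\lambda)=\int_\T(1-\bar\xi\lambda)^{-1}d\nu(\xi)$, and $\|h\|_*:=\|x^*\|$ is the least norm of such a measure $\nu$. Dilations do not increase this norm, and $\|h\|_{H^{1/2}}\lesssim\|h\|_*$. By the Carleson embedding theorem,
\begin{equation}\label{carl}
\int|h|^{1/2}d\sigma\lesssim C(\sigma)\|h\|_*^{1/2},
\end{equation}
where $C(\sigma)$ is the Carleson constant of a measure $\sigma$ in $\D$. Approximating $h$ by polynomials in $H^{1/2}$, we also get the following fact.
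\smallskip

$(*)$ {\it If $h\ne0$, and probability measures $\sigma^{(j)}$ with bounded Carleson constants converge weakly to the normalized Lebesgue measure on $\T$, then $\lim_j\int|h|^{1/2}d\sigma^{(j)}>0$.}
\smallskip

Let $\sigma_k$ be the uniform probability measure on the points $\lambda_{k,j}$, $0\le j<n_k$. It gives mass $\lesssim\ell+1/n_k$ to a Carleson square of size $\ell$, and no mass if $\ell<y_k$. For a decreasing function $\omega\ge0$ and $\xi\in\T$,
\begin{equation}\label{riem}
\int\omega(|\arg\bar\xi\lambda|)\,d\sigma_k(\lambda)\lesssim\frac{\omega(0)}{n_k}+\int_0^\pi\omega(\theta)\,d\theta .
\end{equation}
Recall also that $|1-re^{i\theta}|\asymp1-r+|\theta|$ for $0\le r\le1$ and $|\theta|\le\pi$.

Assume \eqref{beta}. Under the second hypothesis of the theorem, we first pass to a subfamily of circles; it is enough to show that a subsystem is representing. The circles with $n_k\le y_k^{-1/2}$ contribute a finite amount to \eqref{beta}. The others split into finitely many subfamilies in each of which $y_k$ decreases by a factor of at least $2$ at every step. So under the second hypothesis we may assume that
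\begin{equation}\label{lac}
n_k\to\infty,\qquad y_{k+1}\le y_k/2 .
\end{equation}

By Lemma \ref{dual}, we have to exclude an obstruction $\{h_n\}$ with limit $h\ne0$. Let $g_k$ be the term $h_n$ corresponding to the first point of the $k$-th circle. Let $v_k$ be the sum of $\|h_{n+1}-h_n\|_*$ over the indices $n$ of this circle, so that $\sum v_k<\infty$. Since $h_n(\lambda_n)=0$, there is a positive measure $\nu_k$ of mass $v_k$ such that $|g_k(\lambda)|\le\int|1-\bar\xi\lambda|^{-1}d\nu_k(\xi)$ at all the points $\lambda=\lambda_{k,j}$. By \eqref{riem},
\begin{equation}\label{circle}
\beta_k\int|g_k|\,d\sigma_k\lesssim\beta_k\Big(\frac1{n_ky_k}+\ell_k\Big)v_k\lesssim v_k .
\end{equation}

If $\inf n_ky_k>0$, then the constants $C(\sigma_k)$ are bounded. Since $\|g_k-h\|_*\to0$, it follows from \eqref{carl} and $(*)$ that $\liminf\int|g_k|^{1/2}d\sigma_k>0$. Then \eqref{circle} gives $\beta_k\lesssim v_k$ for large $k$, contrary to \eqref{beta}.

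Now assume \eqref{lac}. Given $N$, choose an interval of indices $I=[N,N']$ with $1\le\sum_I\beta_k\le2$, and put $\sigma=\sum_I\beta_k\sigma_k$. A Carleson square of size $\ell$ has $\sigma$-measure $\lesssim\ell+\sum_{y_k\le\ell}y_k\lesssim\ell$. By $(*)$, the integral $\int|h|^{1/2}d\sigma$ stays away from zero as $N\to\infty$. We get a contradiction by showing that
\begin{equation}\label{goal}
\int|h|^{1/2}d\sigma\lesssim V^{1/2},\qquad V=\sum_{l\ge N}v_l .
\end{equation}

Put $e_l=g_{l+1}-g_l$, so that $\|e_l\|_*\le v_l$, and put $\rho_k=1-1/n_k$. The functions
$$
u(z)=\sum_{l\ge N}e_l(r_lz),\qquad u_k(z)=\sum_{N\le l<k}e_l(r_lz)
$$
satisfy $\|u\|_*\le V$ and $\|u_k\|_*\le V$. For $k\in I$ we have
$$
h(\lambda)=g_k(\lambda)+u(\lambda)-u_k(\rho_k\lambda)+R_k(\lambda),
$$
where
$$
R_k(\lambda)=\sum_{l\ge k}\big(e_l(\lambda)-e_l(r_l\lambda)\big)+\sum_{N\le l<k}\big(e_l(r_l\rho_k\lambda)-e_l(r_l\lambda)\big).
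$$
By \eqref{carl}, $\int|u|^{1/2}d\sigma\lesssim V^{1/2}$. The images of $\sigma_k$ under the maps $\lambda\mapsto\rho_k\lambda$ have uniformly bounded Carleson constants, so $\int|u_k(\rho_k\lambda)|^{1/2}d\sigma_k(\lambda)\lesssim V^{1/2}$. By \eqref{circle}, $\sum_I\beta_k\int|g_k|\,d\sigma_k\lesssim V$.

To estimate $R_k$, write each $e_l$ as a Cauchy transform and use the inequality
$$
\Big|\frac1{1-z}-\frac1{1-rz}\Big|\le\frac{1-r}{|1-z|\,|1-rz|}.
$$
For $l\ge k$, apply \eqref{riem} with $\omega(\theta)=y_l(y_k+\theta)^{-2}$. This gives
$$
\beta_k\int|e_l(\lambda)-e_l(r_l\lambda)|\,d\sigma_k\lesssim\beta_k\Big(\frac{y_l}{n_ky_k^2}+\frac{y_l}{y_k}\Big)v_l\lesssim2^{k-l}v_l .
$$
For $l<k$, take $\omega(\theta)=n_k^{-1}(y_l+\theta)^{-1}(n_k^{-1}+\theta)^{-1}$. This gives
$$
\beta_k\int|e_l(r_l\rho_k\lambda)-e_l(r_l\lambda)|\,d\sigma_k\lesssim\beta_k\Big(\frac1{n_ky_l}+1\Big)v_l\le(2^{l-k}+\beta_k)v_l .
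$$
Summing over $k\in I$ and then over $l$, we get $\sum_I\beta_k\int|R_k|\,d\sigma_k\lesssim V$. Now \eqref{goal} follows from the Cauchy--Schwarz inequality and the subadditivity of the square root. \qed

\section{Open questions}

The radii are nondecreasing in Theorem \ref{main}. If they are not, Theorem \ref{every} still settles the case $\sum\eps_m=\infty$, but we have no criterion for the lexicographic order when $\sum\eps_m<\infty$. For a general sequence in a given order, we do not even know whether $p$ plays a role.
\medskip

\noindent{\bf Question 1.} {\it If $\K(\Lambda)$ is representing for one space $H^p$, $1\le p<\infty$, is it representing for all of them?}
\medskip

Theorem \ref{disk} does not give a criterion when the layers contain unboundedly many circles and $\inf n_ky_k=0$. In that case \eqref{beta} is not sufficient. For instance, $n_k=1$ and $r_k=1-1/(k+1)$ satisfy \eqref{beta}, but by Theorem \ref{main} the system is not representing for $H^2$. By \eqref{one} with $n_k=1$ replaced by the sharper Abel summation bound, or directly, it is not representing for $A(\D)$ either: for the functionals $f\mapsto \hat f(a+1)-r_k\hat f(a)$, which annihilate $k_{r_k}$, the argument of Lemma \ref{conv} applies after multiplication by $z^a$, $a\to\infty$, as follows. Put $h_k=z^a(z-r_k)$ for $k\ge N$ and $h_k=z^a(z-r_N)-r_k^a(r_k-r_N)$ for $k<N$. Then $h_k(r_k)=0$, the limit $h=z^a(z-1)$ satisfies $\langle h,h\rangle=2$ and $\|h\|_\infty=2$, and $\sum\|h_{k+1}-h_k\|_\infty$ is arbitrarily small if first $N$ and then $a$ are large. This contradicts \eqref{omt}.
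\medskip

\noindent{\bf Question 2.} {\it What is the analogue of Theorem \ref{main} in $A(\D)$ for arbitrary $n_k$ and nondecreasing $r_k$?}

\end{document}
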